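\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}

\begin{document}

\title{Percolation in random networks with correlations of unbounded range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolation is studied on locally tree-like networks whose degree correlations are arbitrary and may have infinite range. The natural approach is to keep the correlations up to a distance $r$, randomize the rest and let $r$ grow. We show that the thresholds obtained in this way need not converge to the true one, but that they always do once giant components below an explicit small size are discarded. We also determine, with sharp constants, how accurately neighborhoods of radius $r$ fix the percolation curve. If all degrees are at most $D$, the worst-case uncertainty in the area under the curve is asymptotic to $\sqrt{\pi\ln(D-1)/(4r)}$. For degree tails with exponent $\gamma>2$ it is asymptotic to $\ln[(\gamma-1)/(\gamma-2)]/\ln r$. Finally, the threshold formula is extended to clustered networks built from blocks of bounded size.
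\end{abstract}

\maketitle

\section{Introduction}

The standard reference for the resilience of a sparse network is the configuration model of Molloy and Reed (MR-model), whose percolation threshold is fixed by two moments of the degree distribution \cite{MR,cohen}. Correlations between the degrees of neighbors move this threshold and can change the critical behavior \cite{newman,VM,GDM}. Many real networks also have correlations at larger distances that are not induced by those between neighbors \cite{FY}, and numerical studies show that these affect percolation too \cite{valdez,FJ}.

Pietsch \cite{pietsch} proposed a model with correlations of any finite range, a matching extension of the Maslov-Sneppen randomization \cite{MS}, and a system of equations for the threshold. He asked what range has to be kept in order to obtain the threshold of a given network within a given error. Bordenave and Caputo \cite{BC} later constructed rigorously the random networks with prescribed neighborhoods of any fixed radius, and percolation on ensembles with finitely many types is solved by multitype branching processes \cite{allard}. In all these models the network has no structure of its own beyond a fixed range.

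The present paper removes this restriction and answers Pietsch's question. We prove an explicit inequality between the percolation curves of any two tree-like networks that agree up to radius $r$ (Theorem \ref{th:comp}). It gives the threshold for arbitrary correlations as a limit of finite-range calculations with a cutoff (Theorem \ref{th:thr}). The cutoff is needed: on a simple network the equations of \cite{pietsch} alternate forever between two wrong values. The inequality is asymptotically sharp (Theorem \ref{th:sharp}). In the worst case the required range is quadratic in the inverse error for bounded degrees, and exponential in it for scale-free networks.

Several related results are known. The threshold of an infinite tree is the inverse of its branching number \cite{lyons}, which is not a local quantity. Message passing \cite{KNZ} takes the whole graph as input. The threshold is determined by the local limit for transitive graphs \cite{EH} and for expanders \cite{BNP,RS}, and local estimates of the giant component are consistent on large-set expanders \cite{ABS}. Beringer, Pete and Tim\'ar \cite{BPT} showed that the threshold is not continuous on general unimodular graphs, and proved continuity for some classes, including Galton-Watson trees of bounded degree. Recently, Zabarianska and Kozitsin \cite{ZK} proved the consistency of a local estimator based on ratios of mean layer sizes. They assume that these ratios converge and define the threshold by their limit. We assume no expansion, homogeneity or decay of correlations, and our bounds depend only on the degree distribution. To our knowledge no such bounds, sharp or otherwise, were available.

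\section{The model}

We work in the limit of infinite size. A \emph{network} is a random tree $T$, finite or infinite, with a root $o$, finite degrees $k(v)$ and $\E k(o)<\infty$, that obeys the mass transport principle
\begin{equation}
\E\sum_{v}f(o,v)=\E\sum_{v}f(v,o). \label{mtp}
\end{equation}
Here $f\ge0$ is any measurable, isomorphism-invariant function of the tree and two of its nodes. It may also depend on additional random marks that are assigned without reference to the root. Such trees are called unimodular. Every local limit of locally tree-like graphs, seen from a uniformly chosen node, satisfies (\ref{mtp}) \cite{AL}.

Each link $e$ carries an independent label $U_e$, uniform on $(0,1)$, and is \emph{$q$-open} if $U_e\le q$. The removed fraction of \cite{pietsch} is thus $p=1-q$. With $C_q(o)$ the $q$-open cluster of the root, let
\[
\theta_T(q)=\Prob[C_q(o)\text{ is infinite}],\qquad
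\theta_{T,r}(q)=\Prob[C_q(o)\text{ reaches distance }r].
\]
The threshold and the robustness are
\[
q_c(T)=\inf\{q:\theta_T(q)>0\},\qquad R(T)=\int_0^1\theta_T(q)\,dq ,
\]
with $\inf\emptyset=1$ throughout. The area under the curve was introduced as a measure of robustness in \cite{schneider}.

As in every branching-process calculation, $\theta_T$ is the limiting fraction of nodes in large clusters. That these nodes form a single component of the finite graph is a separate property \cite{vdH}. It holds, for instance, on large-set expanders at continuity points of $\theta_T$ \cite{ABS}, and we do not use it.

\paragraph*{Randomization beyond a finite range}
For $r\ge1$ we write $T\approx_rT'$ if the balls of radius $r$ around the roots have the same distribution. Such a ball shows the degrees up to distance $r-1$. Hence $T$ and $T'$ share their degree distribution and all correlations of range $r-1$, and $\theta_{T,r}=\theta_{T',r}$.

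Deleting a directed link $u\to v$ leaves two branches, rooted at $v$ and at $u$. The \emph{type} $\alpha(u,v)$ is the ordered pair of these branches, each cut at depth $r-1$. The ball of radius $r$ around $v$ determines the types of all links at $v$.

Draw the ball of the root as in $T$. Then let each node that is entered by a link of type $\alpha$ draw its own ball, independently, from the distribution in $T$ conditioned on that type. The resulting tree $T^{(r)}$ is unimodular and satisfies $T^{(r)}\approx_rT$ \cite[Prop.~1.1]{BC}. It plays the role of the randomized network of \cite{pietsch}. Being a multitype branching process, it has the percolation curve $S_r=\theta_{T^{(r)}}$ given by
\begin{equation}
y_\alpha=1-q+q\,\Big\lgl\prod_{w\sim v,\,w\neq u}y_{\alpha(v,w)}\Big\rgl_{\!\alpha},\qquad
S_r(q)=1-\E\prod_{v\sim o}y_{\alpha(o,v)} . \label{Sr}
\end{equation}
The average runs over the links $u\to v$ of type $\alpha$ in $T$, and $y$ is the smallest solution with entries in $[0,1]$. For bounded degrees this is a finite system.

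\paragraph*{Degree distributions}
Put $\kappa=\max\{k(o)-1,1\}$ and, for $z\ge0$,
\[
G(z)=\sum_{i\ge1}\min\{z,\Prob(\kappa\ge i)\}.
\]
This function is nondecreasing, $G(2z)\le2G(z)$, and $G(z)\to0$ as $z\to0$. For every event $\mathcal A$,
\begin{equation}
\E[\kappa;\mathcal A]=\sum_{i\ge1}\Prob(\kappa\ge i,\mathcal A)\le G(\Prob(\mathcal A)). \label{G}
\end{equation}
With $G^j$ the $j$-fold iterate and $G^0(z)=z$, define for $0<q,s<1$
\begin{equation}
\Phi_r(q,s)=\inf_{0\le n<r,\ t>0}\Big[q^n+nt+2\sum_{j=0}^{n-1}G^j\big(4s^{r-n}/t^2\big)\Big]. \label{Phi}
\end{equation}
It is at most one and is nondecreasing in $q$ and $s$. Letting $r\to\infty$, $t\to0$ and $n\to\infty$, in this order, shows that $\Phi_r(q,s)\to0$.

Sharp results will be given for two classes of networks.
\begin{itemize}
\item $\mathcal B(D)$, with $D\ge3$: all degrees are at most $D$. We set $d=D-1$ and $a=\ln d$.
\item $\mathcal S(\gamma,A)$, with $\gamma>2$ and $A\ge3^\gamma$: $\Prob(k(o)\ge i)\le A\,i^{1-\gamma}$ for all $i\ge1$. We set $\eta=(\gamma-2)/(\gamma-1)$.
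\end{itemize}

\section{Percolation condition}

The first result says that networks which agree up to radius $r$ have the same curve, up to a small horizontal and a small vertical shift.

\begin{theorem}\label{th:comp}
Let $T\approx_rT'$ be any two networks. For $0<q<q'\le1$,
\begin{equation}
\theta_{T'}(q)\le\theta_{T,r}(q)\le\theta_T(q')+\Phi_r(q,q/q'). \label{comp}
\end{equation}
Moreover,
\begin{equation}
R(T')-R(T)\le\int_0^1(\theta_{T,r}-\theta_T)\,dq\le\int_0^1\Phi_r(s,s)\,ds. \label{area}
\end{equation}
\end{theorem}

Call a positive sequence $\varepsilon_r\to0$ a \emph{cutoff} if, for each $s<1$, $\Phi_r(s,s)\le\varepsilon_r$ for all large $r$. A diagonal argument gives a cutoff for every degree distribution.

\begin{theorem}\label{th:thr}
For every network $T$ and every cutoff,
\begin{equation}
q_c(T)=\lim_{r\to\infty}q_r,\qquad q_r=\inf\{q:S_r(q)>\varepsilon_r\}. \label{thr}
\end{equation}
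Furthermore:
\begin{enumerate}
\item[(i)] A sequence $\varepsilon_r\to0$ is a cutoff in $\mathcal B(D)$ if $\ln(1/\varepsilon_r)=o(r)$, and in $\mathcal S(\gamma,A)$ if $\ln(1/\varepsilon_r)=o(\ln r)$.
\item[(ii)] Let $T\in\mathcal B(D)$ and $q_c<1$, and suppose that $\theta_T(q)\ge c(q-q_c)^\beta$ just above $q_c$, for some $c,\beta>0$. Then $\varepsilon_r=r^{-\beta}$ gives $|q_r-q_c|=O(r^{-1}\ln r)$.
\item[(iii)] For every $D\ge3$ and $c>0$ there is a network in $\mathcal B(D)$ for which (\ref{thr}) fails with $\varepsilon_r=e^{-cr}$, and also with $\varepsilon_r=0$.
\end{enumerate}
\end{theorem}

To state the optimality of Theorem \ref{th:comp}, fix one of the two classes and put
\[
\Delta_r(\delta)=\sup\big[\theta_{T'}(qe^{-\delta})-\theta_T(q)\big],\qquad
E_r=\sup|R(T')-R(T)|.
\]
The suprema run over all pairs $T\approx_rT'$ in the class, and the first also over $0<q\le1$.

\begin{theorem}\label{th:sharp}
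Let $x>0$ be fixed and $r\to\infty$.
\begin{enumerate}
\item[(a)] In $\mathcal B(D)$, with $w_r=\sqrt{\ln(D-1)/r}$,
\[
\Delta_r(xw_r)\to e^{-x^2},\qquad E_r\sim\tfrac12\sqrt\pi\,w_r .
\]
\item[(b)] In $\mathcal S(\gamma,A)$, with $w_r=\ln(1/\eta)/\ln r$,
\[
\Delta_r(xw_r)\to e^{-x},\qquad E_r\sim w_r .
\]
In this class one also has, for all fixed $0<q<q'\le1$,
\begin{equation}
\sup_{T\approx_rT'}\big[\theta_{T'}(q)-\theta_T(q')\big]=r^{-\ln q/\ln\eta+o(1)}. \label{fixedq}
\end{equation}
\end{enumerate}
\end{theorem}

Suppose the curve is wanted up to a fixed vertical error $\varepsilon\in(0,1)$ and a relative horizontal error $\delta\to0$. By Theorem \ref{th:sharp}, the radius that is necessary and sufficient in the two classes obeys
\begin{equation}
r\sim\frac{\ln(D-1)\,\ln(1/\varepsilon)}{\delta^2},\qquad
\ln r\sim\frac{\ln(1/\eta)\,\ln(1/\varepsilon)}{\delta}, \label{range}
\end{equation}
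respectively. Any prediction of $R$ from the balls of radius $r$ has worst-case error at least $E_r/2$, and Eqs.~(\ref{Sr}) err by at most $E_r$.

\subsection{Theoretical derivation}

\paragraph*{Proof of (\ref{comp})}
The first inequality holds because an infinite cluster reaches distance $r$. For the second, let $\mathcal E$ be the event that $C_q(o)$ reaches distance $r$ while $C_{q'}(o)$ is finite. Fix $1\le n<r$ and $t>0$, and put $s=q/q'$ and $m=r-n$. It suffices to bound $\Prob(\mathcal E)$ by the bracket in (\ref{Phi}).

Call a directed link $v\to w$ \emph{spurious} if both of the following hold:
\begin{itemize}
\item it begins a $q$-open self-avoiding path of $m$ links;
\item the $q'$-open cluster of $w$ is finite once the link is deleted.
\end{itemize}
Given $T$, the links leaving one node are spurious independently, since they lead to disjoint branches. We show that two spurious links rarely leave the same node, and then that one alone rarely matters. A related use of two-arm events appears in \cite{hutch}.

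\emph{Step 1: two spurious links leave $o$ with probability at most $s^m$.}
In each finite $q'$-open cluster choose a node uniformly and orient all links towards it. In an infinite cluster orient only those links that cut off a finite part, pointing away from that part.

Every node then has at most one outgoing link. This is clear in a finite cluster. If $v\to w_1$ and $v\to w_2$ were both outgoing in an infinite cluster, the finite part cut off by the first link would contain the infinite part beyond the second. The orientation therefore defines parents and ancestors.

Of two spurious links at $o$, at least one does not lead to the parent of $o$. All links on its path are then oriented towards $o$, so $o$ is the $m$-th ancestor of a node joined to it by a $q$-open path. Let every node send unit mass to its $m$-th ancestor, if that ancestor exists and the path to it is $q$-open. Given the $q'$-open links and their orientation, these links are $q$-open independently with probability $s$. The expected mass sent is thus at most $s^m$, and (\ref{mtp}) proves the claim.

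\emph{Step 2: at most nodes, only one link is likely to be spurious.}
Given $T$, rank the links leaving $v$ by decreasing probability of being spurious, breaking ties at random. Call the first one \emph{leading}. Let $u(v)$ be the probability, given $T$, that some non-leading link at $v$ is spurious.

Let $P_1,P_2,P_3$ be the probabilities, given $T$, of finding a spurious link among the ranks $1,3,5,\dots$, among $2,4,6,\dots$, and among $3,5,7,\dots$. Comparing term by term gives $P_1\ge P_2\ge P_3$. Hence $u(v)\le P_2+P_3\le2P_2$, and two spurious links leave $v$ with conditional probability at least $P_1P_2\ge u(v)^2/4$. Step 1 and Markov's inequality yield
\[
\Prob[u(o)>t]\le z,\qquad z=4s^m/t^2 .
\]

\emph{Step 3: most nodes are far from the exceptions.}
Let $\mathcal A_j$ be the set of nodes at distance exactly $j$ from $\{v:u(v)>t\}$. Each node of $\mathcal A_{j+1}$ has a neighbor in $\mathcal A_j$. For $j\ge1$, a node $v\in\mathcal A_j$ has at most $k(v)-1$ neighbors in $\mathcal A_{j+1}$. Using (\ref{mtp}), (\ref{G}) and $k(o)\le2\kappa$, we get
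\[
\Prob(o\in\mathcal A_1)\le2G(z),\qquad
\Prob(o\in\mathcal A_{j+1})\le G\big(\Prob(o\in\mathcal A_j)\big)\quad(j\ge1).
\]
Since $G(2y)\le2G(y)$, induction gives $\Prob(o\in\mathcal A_j)\le2G^j(z)$ for all $j\ge0$. So, outside an event of probability $2\sum_{j<n}G^j(z)$, every node at distance less than $n$ from $o$ has $u\le t$.

\emph{Step 4: following the leading links.}
Condition on such a tree and on the ranking. Let $o=v_0,v_1,\dots,v_n$ be the walk along leading links. (If $o$ is isolated, $\mathcal E$ is impossible.) On $\mathcal E$ there is a $q$-open self-avoiding path of $r$ links from $o$, and there are two possibilities.
\begin{itemize}
\item The path follows the walk for $n$ steps. Then these $n$ links are distinct and $q$-open, which has probability at most $q^n$.
\item The path first leaves the walk at some $v_j$ with $j<n$, by a non-leading link. This link is spurious, because more than $m$ links of the path remain and $C_{q'}(o)$ is finite. The probability is at most $\sum_{j<n}u(v_j)\le nt$.
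\end{itemize}
Adding the three contributions proves (\ref{comp}). \hfill$\square$

\paragraph*{Proof of (\ref{area})}
The first inequality follows from $\theta_{T'}\le\theta_{T,r}$. For the second we cut $T$ into finite pieces, which are discretized versions of the ponds of invasion percolation \cite{ponds}.

Fix an integer $N$. Let $J(v)$ be the largest $j\in\{0,\dots,N\}$ for which $C_{j/N}(v)$ is finite, and let $F(v)$ be this cluster. All nodes of $F(v)$ have the same $J$, so these clusters partition $T$. Restricting (\ref{mtp}) to pairs in the same piece shows that $F=F(o)$, rooted at $o$, is a network. It is finite, and its degrees do not exceed those in $T$, so its function $G$ is no larger than that of $T$. Applying (\ref{comp}) to $F$ with $q'=1$ gives
\[
\theta_{F,r}(s)\le\Phi_r(s,s).
\]

The event $J(o)=j$, and on it the piece $F$, are determined by $T$ and the truncated labels $\max\{U_e,j/N\}$. Given these, the labels of the links of $F$ are independent and uniform on $(0,j/N)$. So for $q<j/N$ the cluster $C_q(o)$ is distributed as that of percolation on $F$ with parameter $qN/j$. For $q\ge(j+1)/N$ it is infinite.

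The middle term of (\ref{area}) is the expected length of the set of $q$ for which $C_q(o)$ is finite and reaches distance $r$. By the above, it is at most $1/N+\int_0^1\theta_{F,r}(s)\,ds$. Let $N\to\infty$. \hfill$\square$

\paragraph*{Bounded degrees}
In $\mathcal B(D)$ we have $G(z)\le dz$ and $\sum_{j<n}d^j\le d^n$. Write $s=e^{-\delta}$ and choose $t^3=d^ns^{r-n}$ in (\ref{Phi}). For $0\le n<r$ this gives
\[
\Phi_r(q,s)\le q^n+(n+8)\,e^{[(a+\delta)n-\delta r]/3}.
\]
For $n=\lfloor\delta r/(2a+2\delta)\rfloor$ the second term is at most $(\delta r+8)e^{-\delta r/6}$. Hence for each $q_0<1$ there are $C,c>0$, depending only on $D$ and $q_0$, such that
\begin{equation}
\Phi_r(q,e^{-\delta})\le Ce^{-c\delta r}\qquad(q\le q_0,\ 0<\delta\le1). \label{exp}
\end{equation}

The choice $n=\lfloor(\delta r-6\ln r)/(a+\delta)\rfloor$ gives instead
\begin{equation}
\Phi_r(s,s)\le\exp\Big[\delta-\frac{\delta^2r-6\delta\ln r}{a+\delta}\Big]+\frac9r . \label{gauss}
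\end{equation}
If this $n$ is negative, the right side exceeds one and the bound is trivial. At $\delta=xw_r$ the right side tends to $e^{-x^2}$. By (\ref{comp}) and $\Phi_r(q,s)\le\Phi_r(s,s)$ for $q\le s$, we obtain $\limsup\Delta_r(xw_r)\le e^{-x^2}$.

Now integrate (\ref{gauss}) with $|ds|=e^{-\delta}w_r\,dx$. For large $r$, the product of $e^{-\delta}$ and the exponential in (\ref{gauss}) is at most
\[
\exp[x/2-x^2/(1+x)]\le e^{1-x/2}.
\]
Dominated convergence and (\ref{area}) give $\limsup E_r/w_r\le\int_0^\infty e^{-x^2}dx=\sqrt\pi/2$. These are the upper bounds in Theorem \ref{th:sharp}(a).

\paragraph*{Scale-free networks}
In $\mathcal S(\gamma,A)$,
\[
G(z)\le\int_0^\infty\min\{z,Ay^{1-\gamma}\}\,dy=\eta^{-1}A^{1-\eta}z^\eta .
\]
Iterating gives $G^j(z)\le Kz^{\eta^j}$ with $K=A\eta^{1-\gamma}\ge1$. The choice $t=s^{(r-n)/3}$ in (\ref{Phi}) then yields
\[
\Phi_r(q,s)\le q^n+9nK\,s^{(r-n)\eta^n/3}.
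\]
Take $n=\lfloor(\ln r-3\ln\ln r)/\ln(1/\eta)\rfloor$, so that $nw_r\to1$ and $r\eta^n\ge(\ln r)^3$. For large $r$,
\begin{equation}
\Phi_r(q,s)\le q^n+9nK\,s^{(\ln r)^3/4}. \label{sf}
\end{equation}
For $q=s=e^{-xw_r}$ the right side tends to $e^{-x}$. Its integral over $q=s\in(0,1)$ is $1/(n+1)+O(1/\ln^2r)\sim w_r$. For fixed $q$ and $s$ it equals $r^{-\ln q/\ln\eta+o(1)}$. These are the upper bounds in Theorem \ref{th:sharp}(b).

\paragraph*{Proof of Theorem \ref{th:thr}}
Let $0<q<q_c$ and choose $q'\in(q,q_c)$. Then $\theta_T(q')=0$, and (\ref{comp}) gives $S_r(q)\le\varepsilon_r$ for large $r$. Hence $\liminf q_r\ge q_c$.

Let $q_c<q'\le1$ and choose $q\in(q_c,q')$. Exchanging the roles of $T$ and $T^{(r)}$ in (\ref{comp}) gives $S_r(q')\ge\theta_T(q)-\varepsilon_r>\varepsilon_r$ for large $r$. Hence $\limsup q_r\le q_c$, which proves (\ref{thr}). The same argument applies if $S_r$ is replaced by $\theta_{T,r}$, or by the curve of any network $T_r\approx_rT$.

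Part (i) follows from (\ref{exp}) and (\ref{sf}).

For (ii), fix $q_0\in(q_c,1)$. By (\ref{exp}) we can take $\delta=O(r^{-1}\ln r)$ with $\Phi_r(q_0,e^{-\delta})\le r^{-\beta}$. Then $S_r(q)\le r^{-\beta}$ for $q<q_ce^{-\delta}$. On the other side, there is a $q=q_c+O(1/r)$ with $\theta_T(q)>2r^{-\beta}$, and for it $S_r(qe^\delta)>r^{-\beta}$.

Part (iii) is proved by the first example below. \hfill$\square$

\paragraph*{Node or link removal}
Suppose that nodes are kept with probability $q$ instead of links. On a tree, given that the root is kept, its cluster has the same distribution as before. The curve is therefore $q\,\theta_T(q)$, and the threshold is unchanged, as noted in \cite{pietsch}. The asymptotics of $E_r$ are unchanged too. The upper bound holds since $q\le1$, and the lower bounds below come from $q\to1$.

\subsection{Examples}

\paragraph*{The canopy tree}
In the canopy tree \cite{AW}, a node of height $h\ge0$ has one parent, of height $h+1$, and has $d$ children if $h\ge1$. The root has height $h$ with probability $(d-1)d^{-h-1}$. This network is the local limit of large finite $d$-ary trees and belongs to $\mathcal B(D)$.

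Replace each link of the finite trees by a path of $L\ge1$ links, and call the limit $T$. Exactly one infinite self-avoiding path starts at each node, so $q_c(T)=1$.

Take $r=mL+1$ with $m\ge1$, and call a link \emph{blind} if its type reveals no leaf. A link between heights $h$ and $h+1$ is blind exactly if $h\ge m$. The type of a blind link records its position along its path of $L$ links, but not whether it points up or down.

A node of height $m$ has one blind link, and a node of greater height has $D$. The frequencies of these two kinds of node, weighted by their numbers of blind links, are in the ratio $(d-1):(d+1)$. In $T^{(r)}$ a blind path is therefore continued by $d$ blind paths with probability $(d+1)/(2d)$, and otherwise by none. The mean number is $D/2$, so the blind links percolate exactly if $q^LD/2>1$.

The root is a node of height greater than $m$ with probability of order $d^{-m}$. Thus for each fixed $q\in((2/D)^{1/L},1)$ there is a $c'>0$, independent of $m$, with
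\[
S_r(q)\ge c'\,d^{-r/L}.
\]
If $L>a/c$, this exceeds $e^{-cr}$ for large $m$. Then $\liminf q_r\le(2/D)^{1/L}<q_c(T)$, which proves Theorem \ref{th:thr}(iii).

For $L=1$ we can say more. The type of a link that is not blind reveals its height and direction. If it points down, it leads only to lower links pointing down. If it points up, it leads to the next higher link or to links pointing down. An infinite path in $T^{(r)}$ therefore eventually uses only blind links, and
\begin{equation}
q_c(T^{(r)})=2/D\quad\text{for every }r\ge2,\qquad\text{whereas}\quad q_c(T)=1. \label{canopy}
\end{equation}

\paragraph*{The chain equations}
Pietsch's equations \cite{pietsch} use only the degree sequences along paths of $l$ nodes. They determine the threshold as the $q$ for which
\[
q\,(k_l-1)\sum_{k_1}X(k_{l-1},\dots,k_1)\,P(k_l|k_{l-1};\dots;k_1)=X(k_l,\dots,k_2)
\]
has a normalized solution $X$. Here $P$ is the probability that a path with degrees $k_1,\dots,k_{l-1}$ continues to a node of degree $k_l$.

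On the canopy tree with $L=1$, the factor $k_l-1$ forces $X$ to vanish unless all its arguments equal $D$. The nodes of degree $D$ again form a canopy tree. For $l\ge3$ the equations therefore give $q=W_{l-2}/W_{l-1}$, where $W_n$ is the mean number of nodes at distance $n$ from the root of a canopy tree.

By (\ref{mtp}) we may count paths from their highest node. Paths with $i$ steps up and $j$ steps down, $i+j\ge1$, contribute $1$ if $ij=0$ and $(d-1)d^{\min(i,j)-1}$ otherwise. Summing over $i+j=n$,
\[
W_{2m}=(d+1)d^{m-1}\quad(m\ge1),\qquad W_{2m+1}=2d^m\quad(m\ge0).
\]
The predicted threshold is thus $2/D$ for odd $l$ and $D/(2D-2)$ for even $l$. For $D=3$ it alternates between $2/3$ and $3/4$, while the true value is $1$. The layer ratios of \cite{ZK} oscillate in the same way, so their hypothesis excludes this network. Equation (\ref{thr}) gives the correct value.

\paragraph*{Extremal networks}
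It remains to prove the lower bounds in Theorem \ref{th:sharp}. Let $r$ be large.

A \emph{core} is a finite tree with leaves at level $0$ and a top node at level $H$, in which each node of level $j\ge1$ has $M_j\ge2$ children. Put $Z_j=M_1\cdots M_j$ and $Z_0=1$. Let $h$ be the first level with $Z_h\ge r^2$. In both cases below $h<H$.

Below each node of level $h$ select one leaf, and attach to it an \emph{arm}, a path of $r+1$ links. The far end of an arm is its \emph{tip}. The arms contain a fraction $O(1/r)$ of the nodes.

Take many copies of this tree and declare some tips \emph{live}, according to one of two rules with a parameter $\zeta$.
\begin{itemize}
\item For $T$, all tips of a copy are live with probability $\zeta$, and otherwise none are.
\item For $T'$, the tips are live independently with probability $\zeta$.
\end{itemize}
Next take a random $\rho$-regular graph, the \emph{reservoir}, with one link per live tip. A bounded number of tips may be discarded to make this possible. Subdivide each link of the reservoir once, and identify the new nodes with the live tips by a uniformly random bijection. As the number of copies tends to infinity, short cycles become negligible, and the local limits are networks $T$ and $T'$.

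Two tips of one copy are more than $2r$ apart, and a ball of radius $r$ cannot contain a whole arm together with a node of the reservoir's $\rho$-regular graph on one side and its own center on the other. So the ball around a node of a copy is determined by the position of that node and the state of at most one tip of that copy. This tip is live with probability $\zeta$ under both rules. The nodes of the $\rho$-regular graph have the same ball and the same density under both rules. Hence $T\approx_rT'$.

A copy without live tips is a finite component, and the nodes of the $\rho$-regular graph have density at most $\zeta$. Therefore
\begin{equation}
\theta_T(1)\le2\zeta. \label{dead}
\end{equation}
In $T'$, different live tips of a copy lead to disjoint subdivided $\rho$-regular trees. Percolation on such a tree is a branching process with mean $(\rho-1)q^2$.

\emph{Case (a).}
Take $M_j=d$, $H=r$, $\rho=3$ and $\zeta=1/r$. Both networks are in $\mathcal B(D)$. For $q\ge0.9$, a live tip is joined to infinity through the reservoir with probability at least a constant $c_0>0$. Fix $x>0$ and put
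\[
\delta=xw_r,\qquad q=e^{-\delta},\qquad n=\lceil\delta r/a+r^{1/4}\rceil .
\]
Then $\delta n\to x^2$ and $h=O(\ln r)$.

Let $v$ be a core node of level $n$, and let $Y$ be the number of its descendants at level $h$ that are joined to it. This is generation $n-h$ of a Galton-Watson process with binomial offspring of mean $dq$. Hence
\[
\E Y=(dq)^{n-h},\qquad \frac{\operatorname{Var}Y}{(\E Y)^2}\le\frac{1-q}{dq-1}\to0 .
\]
In $T'$, each of these descendants independently reaches infinity through its own arm with probability at least $c_0\zeta q^{h+r+1}$. Moreover,
\[
\ln\big[(dq)^{n-h}\zeta q^{h+r+1}\big]=a(n-h)-\delta(n+r+1)-\ln r\ \ge\ ar^{1/4}-O(\ln r),
\]
which diverges. So $v$ lies in an infinite cluster with probability $1-o(1)$.

With probability $1-o(1)$ the root is a core node of level at most $n$. It is then joined to its ancestor at level $n$ with probability at least $q^n$. It follows that
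\begin{equation}
\liminf_{r\to\infty}\theta_{T'}(e^{-xw_r})\ge e^{-x^2}. \label{lowa}
\end{equation}

\emph{Case (b).}
Take $M_j=\max\{2,\lfloor Z_{j-1}^{1/(\gamma-2)}\rfloor\}$, and let $H$ be the first level with $M_H\ge r^r$. Put $\rho=r$ and $\zeta=e^{-r}$. Since $Z_{H-1}\ge M_H^{\gamma-2}$, we have $h<H$.

We first check the degree distribution. For $i\ge4$, a core node of degree at least $i$ lies at or above the first level $j$ with $M_j\ge i-1$. At that level $Z_j\ge M_j^{\gamma-1}\ge(i/2)^{\gamma-1}$. Such nodes therefore have density at most $2/Z_j\le2^\gamma i^{1-\gamma}$. The reservoir contributes only for $i\le r$, and then at most $e^{-r}\le i^{1-\gamma}$. For $i\le3$ the required bound is trivial. As $A\ge3^\gamma$, both networks are in $\mathcal S(\gamma,A)$.

We next bound the height. Since $Z_j\ge Z_{j-1}^{1/\eta}/2$, the numbers $\lambda_j=\ln Z_j-(\gamma-2)\ln2$ satisfy $\lambda_j\ge\lambda_{j-1}/\eta$. They are positive for $j>\gamma-2$. Thus
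\[
H\le\frac{\ln r+\ln\ln r}{\ln(1/\eta)}+O(1),\qquad\text{so that}\quad\limsup Hw_r\le1 .
\]

Fix $q_1>0$ and let $q\ge q_1$. For large $r$, a live tip reaches infinity through the reservoir with probability at least some $c_0(q_1)>0$. Each branch below the top contains a tip within distance $2r$ of the top. In $T'$ these branches therefore join the top to infinity independently, each with probability at least $c_0e^{-r}q_1^{2r}$.

The root is a core node with probability $1-o(1)$. At least $r^r-1$ of the branches do not contain it, so one of these succeeds with probability $1-o(1)$. Independently, the root is joined to the top with probability at least $q^H$. Hence, uniformly in $q\ge q_1$,
\begin{equation}
\theta_{T'}(q)\ge(1-o(1))\,q^H. \label{lowb}
\end{equation}
In particular $\liminf\theta_{T'}(e^{-xw_r})\ge e^{-x}$.

In both cases $\zeta=o(w_r)$. Equations (\ref{dead}), (\ref{lowa}) and (\ref{lowb}) give the lower bounds for $\Delta_r$ and for (\ref{fixedq}). Finally,
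\[
\frac{R(T')}{w_r}=\int_0^\infty\theta_{T'}(e^{-xw_r})\,e^{-xw_r}\,dx ,
\]
so Fatou's lemma and $R(T)\le2\zeta$ give the lower bounds for $E_r$. This completes the proof of Theorem \ref{th:sharp}. \hfill$\square$

\paragraph*{MR-model}
If $T=T^{(r_0)}$ for some $r_0$, then $T^{(r)}=T$ for all $r\ge r_0$ \cite[Prop.~1.1]{BC}. In this case $S_r=\theta_T$, and the cutoff is not needed. For $r_0=1$ there is a single type. Linearizing (\ref{Sr}) at $y=1$ then returns the familiar condition $q_c\lgl k(k-1)\rgl=\lgl k\rgl$ \cite{MR,cohen}.

\paragraph*{Note}
Theorem \ref{th:sharp} describes the worst case, and a particular network may converge much faster. For bounded degrees the worst case occurs at weak damage, $q\to1$. If $q$ stays away from one, (\ref{exp}) shows that a radius of order $\delta^{-1}\ln(1/\varepsilon)$ suffices. We have not determined the best constant $c$ in (\ref{exp}).

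\section{Outlook: loops and clustering}

Some restriction on loops is necessary. The square lattice and a torus of side greater than $2r+1$ have the same balls of radius $r$, but the torus has no infinite cluster. Clustering as such is not an obstacle, however.

Let $T$ be a random graph that obeys (\ref{mtp}) and has degrees at most $D$. Suppose that its blocks, the maximal connected subgraphs without a cut node, have at most $b$ nodes. Triangles, cliques and other motifs are then allowed, with arbitrary correlations between them. We claim that for $s=q/q'<1$,
\begin{equation}
\theta_{T,r}(q)\le\theta_T(q')+Ce^{-cr}, \label{blocks}
\end{equation}
where $C,c>0$ depend only on $D$, $b$ and $s$.

To prove this, choose an apex uniformly in each finite $q'$-open cluster. Any other node $v$ of the cluster lies in exactly one block of the cluster in which it is not the node closest to the apex. Call that closest node the parent of $v$, and say that $v$ \emph{holds} if it is joined to its parent by $q$-open links. Given the clusters and apexes, this has probability at most $\sigma=1-(1-s)^D<1$.

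Along a line of ancestors these events are independent, because they concern different blocks. By (\ref{mtp}), the nodes from which a line of $m$ holding descendants starts have density at most $\sigma^m$.

Now suppose that $C_{q'}(o)$ is finite and $C_q(o)$ reaches distance $r$. A $q$-open self-avoiding path to that distance crosses at least $r/b$ blocks. It goes first towards the apex, then sideways through at most one block, and then away from the apex. For $n<r/b$, it either begins with $n$ holding steps towards the apex, or it starts a descent of at least $r/b-n$ holding steps within distance $nb$ of $o$. There are at most $D^{nb+1}$ nodes within that distance, so (\ref{mtp}) bounds the total probability by
\[
\sigma^n+D^{nb+1}\sigma^{r/b-n}.
\]
Taking $n$ to be a small multiple of $r$ proves (\ref{blocks}).

The proof of (\ref{thr}) now carries over. For such clustered networks, and any $\varepsilon_r\to0$ with $\ln(1/\varepsilon_r)=o(r)$,
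\[
q_c(T)=\lim_{r\to\infty}\inf\{q:\theta_{T,r}(q)>\varepsilon_r\}.
\]
Here $\theta_{T,r}$ may be replaced by the curve of any $T_r\approx_rT$ with the same bounds $D$ and $b$. The analogue of Theorem \ref{th:sharp} for these networks remains open.

\section{Conclusion}

The threshold of a tree-like network with arbitrary correlations is given by Eqs.~(\ref{Sr}) and (\ref{thr}). Randomizing beyond a finite range can create giant components that the original network does not have, and these can spoil the threshold at every range. Their size tends to zero at a rate controlled by the degree distribution alone, so a cutoff removes them. For bounded degrees every subexponential cutoff works, while every exponential one fails on some network. The range needed for a given accuracy of the percolation curve is given by Eq.~(\ref{range}), and no method based on neighborhood statistics can guarantee that accuracy with an asymptotically smaller range.

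\end{document}
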